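\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Yh}{\widehat{\mathrm Y}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sixj}{\bigg|\begin{matrix} a_1 & a_2 & a_3 \\ a_4 & a_5 & a_6 \end{matrix}\bigg|}

\begin{document}
\title{\bf A short proof of the Belletti--Yang theorem on\\ discrete Fourier transforms of quantum $6j$-symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Belletti and Yang proved that the exponential growth rate of the discrete Fourier transforms of quantum $6j$-symbols is twice the volume of a deeply truncated tetrahedron, provided that its dihedral angles are small. We give a short proof of this theorem. A contour integral in one variable gives a sharp upper bound, and the Schwarz lemma turns it into the matching lower bound. The growth rate is identified with the volume by analytic continuation from hyperideal tetrahedra. Neither Poisson summation nor a saddle point expansion is needed.
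\end{abstract}

\section{Introduction}

By a theorem of Costantino \cite{C}, the growth rate of a suitable sequence of quantum $6j$-symbols is the volume of a truncated hyperideal tetrahedron. Belletti and Yang \cite{BY} conjectured that a discrete Fourier transform in some of the six colors has a geometric counterpart: it turns the corresponding edges into edges of deep truncation. They proved this for small dihedral angles, and the purpose of this paper is to give a simpler proof of their theorem.

To state it, let $r\geqslant 3$ be odd, $q=e^{\frac{2\pi\sqrt{-1}}{r}}$ and $[n]=\frac{q^n-q^{-n}}{q-q^{-1}}.$ Given a partition $(I,J)$ of $\{1,\dots,6\}$ and colors $b_I=(b_i)_{i\in I}$ and $a_J=(a_j)_{j\in J}$ in $\{0,\dots,r-2\},$ put
\begin{equation}\label{def}
\Yh_r(b_I;a_J)=\sum_{a_I}\prod_{i\in I}\mathrm H(a_i,b_i)\sixj^2,\qquad \mathrm H(a,b)=(-1)^{a+b}[(a+1)(b+1)],
\end{equation}
where $a_I$ runs over the colors that complete $a_J$ to an $r$-admissible $6$-tuple. (The definitions are recalled in Sections \ref{tetra} and \ref{6j}.)

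\begin{theorem}[Belletti--Yang]\label{main}
For each $(I,J)$ there is an $\epsilon>0$ with the following property. Let $\Delta(\theta)$ be a deeply truncated tetrahedron of type $(I,J)$ whose dihedral angles $\theta_1,\dots,\theta_6$ are less than $\epsilon.$ Let $(b_I^{(r)},a_J^{(r)})$ be colors for which the sum (\ref{def}) is not empty, and such that
$$\theta_i=\Big|\pi-\lim_{r\to\infty}\frac{2\pi b_i^{(r)}}{r}\Big|\quad(i\in I),\qquad \theta_j=\Big|\pi-\lim_{r\to\infty}\frac{2\pi a_j^{(r)}}{r}\Big|\quad(j\in J).$$
Then, along the odd integers,
$$\lim_{r\to\infty}\frac{2\pi}{r}\log\Yh_r\big(b_I^{(r)};a_J^{(r)}\big)=2\Vol(\Delta(\theta)).$$
\end{theorem}

\begin{remark}
For large $r,$ non-emptiness is only a parity condition on $a_J^{(r)}.$ It is tacit in \cite{BY}, and without it $\Yh_r=0.$ We will see that $\Yh_r$ is real, with sign $(-1)^{|I|(r+1)/2}$ for large $r;$ the logarithm is taken with bounded imaginary part. Some of the angles may be zero.
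\end{remark}

The sum (\ref{def}) is in general exponentially smaller than its largest terms, so the difficulty is to control the cancellation. The proof in \cite{BY} uses Ohtsuki's method \cite{O}. Poisson summation turns the sum into a series of integrals. Of these, $2^{|I|}$ are evaluated by a saddle point theorem in $|I|+2$ variables, their leading coefficients are shown not to cancel, and the others are estimated on further contours. The critical value comes from an explicit computation with the two roots of a quadratic equation, and the error term from the case analysis in \cite{BDKY}. Poisson summation and the saddle point method also underlie the related results of \cite{WY1,WY2,PW} and the recent work \cite{S,MWYY} on Dehn fillings, and we know of no earlier proof of Theorem \ref{main} that avoids them.

The proof below does without these steps. Beyond basic analysis and hyperbolic geometry, it quotes three results: the Schl\"afli formula, Andreev's uniqueness theorem, and the Murakami--Yano--Ushijima formula for the volume of an ordinary hyperideal tetrahedron. The first and the third are also inputs of \cite{BY}, and the second justifies the notation $\Delta(\theta).$ The argument determines $\Yh_r$ up to a bounded factor. It does not give the leading coefficient, which is computed in \cite{WY2}.

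\bigskip

\noindent\textbf{Outline of the proof of Theorem \ref{main}.}
In Section \ref{comp} we write $\Yh_r$ as a cosine transform of terms that are positive near the center of the range of summation. Proposition \ref{max} shows that only these central terms matter. Their sum, divided by its expected size, is a holomorphic function $g(p)$ of six complex angles $p.$ The key observation is that \emph{it is enough to bound $g$ from above}. Indeed, $g(0)$ is a sum of positive terms and is easily bounded from below. So if $g$ is bounded uniformly in $r,$ then the Schwarz lemma keeps $\re g$ away from $0$ on a fixed neighborhood of the origin (Proposition \ref{central}). An upper bound can in turn be proved one variable at a time, by integrating over a rectangle (Lemma \ref{rect}). The expected size is related to the volume in Proposition \ref{crit}, by the identity theorem.

Several ingredients are borrowed. The potential function and the localization near the regular ideal octahedron are those of \cite{C,BY}, and lengths of deeply truncated edges are treated as imaginary angles in \cite{KM,BY}. The symmetric way of writing the $6j$-symbol is customary for $b$-$6j$ symbols (see \cite{TV,MWYY}), and centered colors are used in \cite{S,MWYY}. Proposition \ref{max} is the strict form of the bound in \cite{BDKY} (see also \cite{PW}); we keep their grouping of the terms but give a shorter argument. Converting a quantum invariant to an integral by residues is an old device (see \cite{AH}). Passing from positive sums to complex parameters by analyticity is in the spirit of Yang and Lee \cite{YL}.

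\section{Preliminaries}

Throughout, $h=\frac{2\pi}{r}$ and $\|\cdot\|$ is the maximum norm.

\subsection{Deeply truncated tetrahedra}\label{tetra}

Let $O$ be the regular ideal octahedron and $v_8$ its volume. Its dihedral angles are right angles. Label its faces in checkerboard fashion by $\mathsf H_1,\dots,\mathsf H_4$ and $\mathsf T_1,\dots,\mathsf T_4,$ with $\mathsf T_s$ opposite to $\mathsf H_s.$ To $k=1,\dots,6$ we attach the pairs
$$\{s,t\}=\{1,2\},\ \{1,3\},\ \{2,3\},\ \{3,4\},\ \{2,4\},\ \{1,4\}$$
in this order, and we write $\{s',t'\}$ for the complementary pair. The $k$-th vertex of $O$ is the one where $\mathsf H_s,$ $\mathsf H_t,$ $\mathsf T_{s'}$ and $\mathsf T_{t'}$ meet.

A \emph{deeply truncated tetrahedron of type $(I,J)$} is a compact convex hyperbolic polyhedron obtained combinatorially from $O$ by stretching the $k$-th vertex, for each $k,$ into an edge
$$e_k=\mathsf T_{s'}\cap\mathsf T_{t'}\ \text{ if }k\in I,\qquad e_k=\mathsf H_s\cap\mathsf H_t\ \text{ if }k\in J,$$
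and having right angles at the twelve edges inherited from $O.$ Let $\theta_k$ and $l_k$ be the dihedral angle and the length of $e_k.$ We also allow $\theta_k=l_k=0,$ which means that the $k$-th vertex stays ideal. For $I=\emptyset$ these polyhedra are the truncated hyperideal tetrahedra.

By Andreev \cite{A}, a convex polyhedron of finite volume in $\mathbb H^3$ with non-obtuse dihedral angles is determined up to isometry by these angles and its combinatorial type. So for a given type and small $\theta$ there is at most one deeply truncated tetrahedron $\Delta(\theta).$ In a smooth family of compact ones, the Schl\"afli formula \cite{M} reads
\begin{equation}\label{sch}
2\,d\Vol=-\sum_{k=1}^6 l_k\,d\theta_k.
\end{equation}
The next lemma says that a single cosine law governs all the types.

\begin{lemma}\label{family}
There are holomorphic functions $\ell_1,\dots,\ell_6$ near $0\in\mathbb C^6$ such that the following holds for every type $(I,J).$ For all small $\theta\in[0,\infty)^6,$ the polyhedron $\Delta(\theta)$ exists, its faces and the lengths $l_k$ vary smoothly with $\theta,$ its volume is continuous in $\theta,$ and at $x=(\sqrt{-1}\,l_I,\theta_J)$ we have
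\begin{equation}\label{law}
\ell_i(x)=\sqrt{-1}\,\theta_i\quad(i\in I),\qquad \ell_j(x)=l_j\quad(j\in J).
\end{equation}
\end{lemma}

\begin{proof}
Let $G=G(x)$ be the symmetric $4\times4$ matrix with diagonal entries $1$ and $(s,t)$-entry $-\cos x_k,$ and let $G^{st}$ be the entries of its inverse. At $x=0$ the eigenvalues of $G$ are $2,2,2,-2,$ and $G^{-1}$ has entries $\frac14$ on the diagonal and $-\frac14$ off it. Define $\ell_k$ near $0$ by $\ell_k(0)=0$ and the first of the equations
$$\sinh\ell_k=\frac{\sin x_k}{\sqrt{-G^{s's'}G^{t't'}\det G}},\qquad \cosh\ell_k=\frac{-G^{s't'}}{\sqrt{G^{s's'}G^{t't'}}}.$$
The second then follows from Jacobi's identity $G^{s's'}G^{t't'}-(G^{s't'})^2=\sin^2x_k/\det G.$ Note that $\ell_k/x_k$ is a real power series in $x_1^2,\dots,x_6^2$ with constant term $1.$ So by the inverse function theorem, (\ref{law}) defines small real numbers $l_1,\dots,l_6$ as smooth functions of $\theta,$ and $l_k$ is a positive multiple of $\theta_k.$

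At $x=(\sqrt{-1}\,l_I,\theta_J)$ the matrix $G$ is real of signature $(3,1).$ Hence it is the Gram matrix of a basis $\mathbf n_1,\dots,\mathbf n_4$ of $\mathbb R^{3,1}.$ We choose this basis to vary smoothly and to consist of the outward normals of the faces $\mathsf H_s$ of $O$ at $\theta=0.$ Let $\mathbf m_1,\dots,\mathbf m_4$ be the negatives of the dual basis vectors, scaled to unit length. At $\theta=0$ they are the outward normals of the faces $\mathsf T_s.$ For each $k,$ the pair $\mathbf n_s,\mathbf n_t$ is orthogonal to the pair $\mathbf m_{s'},\mathbf m_{t'},$ and
$$\big(-\langle\mathbf n_s,\mathbf n_t\rangle,\,-\langle\mathbf m_{s'},\mathbf m_{t'}\rangle\big)=(\cos x_k,\cosh\ell_k)=\begin{cases}(\cosh l_k,\cos\theta_k),&k\in I,\\ (\cos\theta_k,\cosh l_k),&k\in J.\end{cases}$$
In the Klein model, the half-spaces with these eight outward normals cut out a small perturbation of $O,$ whose combinatorics can differ from that of $O$ only near the vertices. If $\theta_k>0,$ then two of the four planes near the $k$-th vertex meet at the angle $\theta_k$ along a geodesic. The other two are perpendicular to this geodesic and cut from it a segment of length $l_k,$ which is the required edge $e_k.$ If $\theta_k=0,$ then all four planes pass through the ideal point $\mathbf n_s+\mathbf n_t.$ Thus the polyhedron is $\Delta(\theta).$

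For the continuity of the volume we check that none of it escapes to infinity. The radial vector field of divergence $1$ on $\mathbb H^3$ has norm less than $\frac12.$ So the volume of $\Delta(\theta)$ outside a ball is at most half the area of $\partial\Delta(\theta)$ outside that ball. For a large ball this area is small, locally uniformly in $\theta,$ because both the area inside the ball and the total area $8\pi-2\sum_k\theta_k$ are continuous in $\theta.$
\end{proof}

\subsection{Quantum \texorpdfstring{$6j$}{6j}-symbols}\label{6j}

We call $(1,2,3),$ $(1,5,6),$ $(2,4,6)$ and $(3,4,5)$ the \emph{vertex triples}. For integers $a_1,\dots,a_6,$ let $T_1,\dots,T_4$ be the half-sums $\frac{a_i+a_j+a_k}{2}$ over these triples, in this order, and let
$$Q_1=\tfrac{a_1+a_2+a_4+a_5}{2},\quad Q_2=\tfrac{a_1+a_3+a_4+a_6}{2},\quad Q_3=\tfrac{a_2+a_3+a_5+a_6}{2},\quad Q_4=r-2.$$
The $6$-tuple is \emph{$r$-admissible} if all $T_s$ are integers and $T_s\leqslant Q_t$ for all $s,t\in\{1,2,3,4\}.$ We only need the square of its quantum $6j$-symbol. With $[n]!=[1]\cdots[n],$ this is
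\begin{equation}\label{square}
\sixj^2=(-1)^{\sum_ka_k}\frac{\prod_{s}\prod_{t\leqslant3}[Q_t-T_s]!}{\prod_s[T_s+1]!}\Bigg(\sum_m\frac{(-1)^m[m+1]!}{\prod_s[m-T_s]!\prod_{t\leqslant3}[Q_t-m]!}\Bigg)^2,
\end{equation}
where $\max_sT_s\leqslant m\leqslant\min_tQ_t.$ Including $Q_4$ in this minimum only discards terms with $[m+1]!=0.$

\subsection{The Lobachevsky function}

The function $\Lambda(z)=-\int_0^z\log|2\sin t|\,dt$ is odd and has period $\pi.$ It satisfies $\Lambda''=-\cot$ and $\Lambda(2z)=2\Lambda(z)-2\Lambda(\frac\pi2-z),$ and $v_8=8\Lambda(\frac\pi4).$ Put
$$D(u,v)=\Lambda(u)+\Lambda(v)-\Lambda(u+v).$$
Then $D$ has period $\pi$ in each variable, and $D(u,v)=-D(\pi-u,\pi-v).$

\begin{lemma}\label{lob} Let $u,v\geqslant0.$
\begin{enumerate}
\item[(1)] For a fixed sum $u+v=w\leqslant\pi,$ the value $D(u,v)$ decreases from $2\Lambda(\frac{\pi-w}2)$ to $0$ as $|u-v|$ grows from $0$ to $w.$ The decrease is strict if $w<\pi.$
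\item[(2)] $D(u,v)\leqslant2\Lambda(\frac\pi4)+\frac{\log2}{2}(u+v-\frac\pi2),$ with equality only at $u=v=\frac\pi4.$
\end{enumerate}
\end{lemma}

\begin{proof}
The derivative of $D(u,w-u)$ is $\log\frac{\sin v}{\sin u},$ which is negative for $0<v<u<\pi-v$ and vanishes if $w=\pi.$ This gives (1). In (2) we may assume $u,v<\pi$ by periodicity. If $u+v>\pi,$ then $D(u,v)=-D(\pi-u,\pi-v)\leqslant0,$ while the right-hand side is positive. Otherwise we apply (1), and bound $\Lambda,$ which is strictly concave on $[0,\frac\pi2],$ by its tangent line at $\frac\pi4.$
\end{proof}

\subsection{Quantum factorials}

For $0\leqslant n<r$ let $\lambda(n)=\prod_{m=1}^n2\sin mh=(2\sin h)^n[n]!.$ Uniformly in $n,$ we have the standard estimate
\begin{equation}\label{crude}
h\log|\lambda(n)|=-\Lambda(nh)+O(h\log r).
\end{equation}
Indeed, the left-hand side is a Riemann sum of the piecewise monotone function $\log|2\sin t|,$ and its nodes stay at distance at least $\frac h2$ from the singularities because $r$ is odd.

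We also need an exact interpolation. Extend $\Lambda$ holomorphically from $(0,\pi)$ to the strip $0<\re z<\pi,$ so that $\Lambda'(z)=-\log(2\sin z),$ and define on this strip
$$F_h(z)=-\frac{\pi}{2h}\int_{\mathbb R}\frac{\Lambda(z+\sqrt{-1}\,ht)}{\cosh^2\pi t}\,dt.$$
The integral converges since $\Lambda'$ grows linearly along vertical lines. This is a classical way to solve a difference equation (see \cite{R}). The function $F_h$ is a variant of the quantum dilogarithm, but the next lemma is all that we use about it.

\begin{lemma}\label{interp}
The function $F_h$ is holomorphic, it is real on $(0,\pi),$ and $F_h=-\Lambda/h+O(1)$ uniformly on compact subsets of the strip. There is a constant $\kappa_h>0$ such that $\lambda(n)=\kappa_he^{F_h(nh+h/2)}$ whenever $0<nh+\frac h2<\pi.$
\end{lemma}

\begin{proof}
The first statement holds because $\frac{\pi}{2\cosh^2\pi t}$ is an even probability density that decays exponentially, and $\Lambda(z+\sqrt{-1}\,ht)-\Lambda(z)=O(h(1+t^2)).$ On the lines $w=\pm\frac12+\sqrt{-1}\,t$ we have $\sin^2\pi w=\cosh^2\pi t.$ So for $\frac h2<z<\pi-\frac h2$ the residue theorem gives
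$$F_h\big(z+\tfrac h2\big)-F_h\big(z-\tfrac h2\big)=-\frac{\pi^2}{h}\operatorname*{Res}_{w=0}\frac{\Lambda(z+hw)}{\sin^2\pi w}=\log(2\sin z).$$
Summing over $z=h,2h,\dots,nh$ proves the second statement.
\end{proof}

\section{The geometry of the potential function}

For $x=(x_1,\dots,x_6),$ define $\tau_1,\dots,\tau_4$ and $\eta_1,\eta_2,\eta_3$ by the formulas for $T_1,\dots,T_4$ and $Q_1,Q_2,Q_3$ with $x$ in place of $a,$ and let $\eta_4=0.$ With one more variable $\xi,$ put
$$u_s=\frac\pi4+\xi-\tau_s,\qquad v_t=\frac\pi4+\eta_t-\xi\qquad(1\leqslant s,t\leqslant4).$$
These eight numbers add up to $2\pi,$ and $2(u_s+v_t)-\pi$ is the $(s,t)$-entry of
\begin{equation}\label{table}
\begin{bmatrix}
x_4+x_5-x_3& x_4+x_6-x_2& x_5+x_6-x_1& -x_1-x_2-x_3\\
x_2+x_4-x_6& x_3+x_4-x_5& x_2+x_3-x_1& -x_1-x_5-x_6\\
x_1+x_5-x_6& x_1+x_3-x_2& x_3+x_5-x_4& -x_2-x_4-x_6\\
x_1+x_2-x_3& x_1+x_6-x_5& x_2+x_6-x_4& -x_3-x_4-x_5
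\end{bmatrix}.
\end{equation}
In particular they determine $(x,\xi),$ and the set $\Sigma\subset\mathbb R^7$ where all of them are non-negative is a compact simplex. On $\Sigma$ we define
$$V(x,\xi)=\sum_s\Lambda(u_s)+\sum_t\Lambda(v_t)-\frac12\sum_{s,t}\Lambda(u_s+v_t).$$
This is the function $V$ of \cite{BY}, with the origin moved to $(\pi,\dots,\pi,\frac{7\pi}4).$ It extends holomorphically to a neighborhood of $0\in\mathbb C^7.$ Since the sum of the eight numbers is constant, $\Lambda''(\frac\pi4)=-1$ and $\Lambda''(\frac\pi2)=0,$ we have
\begin{equation}\label{taylor}
V=v_8-\frac12\sum_s\Big(u_s-\frac\pi4\Big)^2-\frac12\sum_t\Big(v_t-\frac\pi4\Big)^2+O\big(\|(x,\xi)\|^3\big).
\end{equation}

Let $M(x)=\max\{V(x,\xi)\mid(x,\xi)\in\Sigma\}.$ We quote the volume formula for hyperideal tetrahedra in the form used by Costantino \cite{C}; see also \cite[Appendix]{BDKY}.

\begin{theorem}[Murakami--Yano \cite{MY}, Ushijima \cite{U}]\label{MYU}
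If $|x_i|+|x_j|+|x_k|<\pi$ for each vertex triple $(i,j,k),$ then $M(x)$ is the volume of the truncated hyperideal tetrahedron with dihedral angles $|x_1|,\dots,|x_6|.$
\end{theorem}

\subsection{The maximum of \texorpdfstring{$V$}{V}}

\begin{proposition}\label{max}
$V<v_8$ on $\Sigma\smallsetminus\{0\}.$
\end{proposition}

\begin{proof}
Let $(x,\xi)\in\Sigma\smallsetminus\{0\}.$ To a vertex triple $\sigma=(i,j,k)$ we attach the four numbers $\frac12(\pi\pm x_i\pm x_j\pm x_k)$ with an odd number of minus signs. By (\ref{table}), they are four of the sixteen sums $u_s+v_t,$ one from each row and each column. In particular they are non-negative. Let $N_\sigma$ be the sum of the values of $\Lambda$ at them, and let $E=\sum_s\Lambda(u_s)+\sum_t\Lambda(v_t).$ Then
\begin{equation}\label{oct}
V=E-\frac12\sum_\sigma N_\sigma,\qquad\text{and}\qquad E-N_\sigma<v_8\ \text{ for each }\sigma.
\end{equation}
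The inequality follows from Lemma \ref{lob} (2), because $E-N_\sigma$ is a sum of four values $D(u_s,v_t)$ in which each $u_s$ and each $v_t$ occurs once.

We claim that $N_\sigma\geqslant0$ if $x_ix_jx_k\leqslant0.$ In this case, writing $\alpha,\beta,\gamma$ for $|x_i|,|x_j|,|x_k|,$ the four numbers are
$$w_1,w_2=\frac{\pi+\alpha\pm(\beta+\gamma)}2,\qquad w_3,w_4=\frac{\pi-\alpha\pm(\beta-\gamma)}2.$$
Thus $\alpha\leqslant\pi$ and $N_\sigma=D(w_1,w_2)+D(w_3,w_4).$ If $w_1\geqslant\pi,$ then the first term is $D(w_1-\pi,w_2),$ and both terms are non-negative by Lemma \ref{lob} (1). If $w_1<\pi,$ then the first term is $-D(\pi-w_1,\pi-w_2).$ The pair $(\pi-w_1,\pi-w_2)$ has the same sum as $(w_3,w_4),$ and its difference is $\beta+\gamma\geqslant|\beta-\gamma|.$ So the claim again follows from Lemma \ref{lob} (1).

Suppose that two vertex triples have $x_ix_jx_k\leqslant0,$ and let $\sigma,\sigma'$ be the other two. Then by the claim and (\ref{oct}),
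$$V\leqslant\tfrac12(E-N_\sigma)+\tfrac12(E-N_{\sigma'})<v_8.$$
Otherwise three of the four products $x_ix_jx_k$ are positive. Since each index lies in exactly two triples, so is the fourth. Then $\frac12(\pi-|x_i|-|x_j|-|x_k|)$ is one of the numbers attached to each triple, hence is non-negative. By Theorem \ref{MYU} and the continuity of $M,$ we get $V(x,\xi)\leqslant M(x)=M(-x).$ At $-x$ all four products are negative, so $M(-x)<v_8$ by the first case.
\end{proof}

\subsection{The critical value}

Let $d=|I|+2.$ We group the variables into $z=(x_I,\xi,\xi')\in\mathbb C^d$ and the parameters into $p=(y_I,x_J)\in\mathbb C^6,$ and define near the origin
$$\Phi(z,p)=V(x,\xi)+V(x,\xi')+\sqrt{-1}\sum_{i\in I}x_iy_i.$$
By (\ref{taylor}), $\Phi(\cdot,0)$ has a critical point at $0$ with a real negative definite Hessian. So for small $p$ the function $\Phi(\cdot,p)$ has a unique critical point $\zeta(p)$ near $0,$ and $\zeta$ is holomorphic. Let $\Psi(p)=\Phi(\zeta(p),p).$

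\begin{proposition}\label{crit}
The function $\Psi$ is even in each of its six variables, and $\Psi(\theta)=2\Vol(\Delta(\theta))$ for all small $\theta\in[0,\infty)^6.$
\end{proposition}

\begin{proof}
For small $x\in\mathbb C^6,$ let $\xi(x)$ be the critical point of $V(x,\cdot)$ near $0,$ and consider the holomorphic function $W(x)=V(x,\xi(x)).$ For real $x$ the point $\xi(x)$ is real, and $\partial_\xi^2V=-\sum_s(\cot u_s+\cot v_s)<0$ inside $\Sigma$ because $u_s+v_s<\pi.$ Hence $W(x)=M(x)$ for small real $x,$ and by Theorem \ref{MYU}, $W$ is even in each variable. Moreover, (\ref{sch}) and Lemma \ref{family} for the type with $I=\emptyset$ give
\begin{equation}\label{dW}
2\,\frac{\partial W}{\partial x_k}=-\ell_k
\end{equation}
for small positive $x.$ By the identity theorem, (\ref{dW}) holds for all small complex $x.$

Now $\Psi(p)$ is the critical value of $x_I\mapsto2W(x)+\sqrt{-1}\sum_ix_iy_i.$ This expression is unchanged by each $(x_i,y_i)\mapsto(-x_i,-y_i)$ and each $x_j\mapsto-x_j,$ so $\Psi$ is even in each variable. By (\ref{dW}), the critical point equations are $\ell_i(x)=\sqrt{-1}\,y_i.$ For $p=\theta$ their solution is $x_I=\sqrt{-1}\,l_I,$ by (\ref{law}). Therefore, for small positive $\theta,$
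$$d\Psi=\sum_{i\in I}\sqrt{-1}\,x_i\,d\theta_i-\sum_{j\in J}\ell_j(x)\,d\theta_j=-\sum_{k=1}^6l_k\,d\theta_k=2\,d\Vol(\Delta(\theta)).$$
Both $\Psi$ and $2\Vol$ are continuous for small $\theta\in[0,\infty)^6$ and equal $2v_8$ at $\theta=0,$ so they coincide.
\end{proof}

\section{A formula for the discrete Fourier transforms}\label{comp}

For an $r$-admissible $6$-tuple $a$ and integers $m,m'$ between $\max_sT_s$ and $\min_tQ_t,$ let
$$A(a,m,m')=\frac{\prod_{s,t}\lambda(Q_t-T_s)}{\prod_s\lambda(m-T_s)\lambda(m'-T_s)\prod_t\lambda(Q_t-m)\lambda(Q_t-m')},$$
where $s$ and $t$ both run from $1$ to $4.$ We use the coordinates
$$x_k=(a_k+1)h-\pi,\quad y_i=(b_i+1)h-\pi,\quad \xi=\big(m+\tfrac74\big)h-\tfrac{7\pi}4,\quad \xi'=\big(m'+\tfrac74\big)h-\tfrac{7\pi}4.$$
They are chosen so that
\begin{equation}\label{uv}
u_s=\big(m-T_s+\tfrac14\big)h,\qquad v_t=\big(Q_t-m+\tfrac14\big)h,\qquad u_s+v_t=\big(Q_t-T_s+\tfrac12\big)h.
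\end{equation}
The same holds with $m'$ and $\xi'$ in place of $m$ and $\xi.$ In particular, $(x,\xi)$ and $(x,\xi')$ lie in $\Sigma.$

\begin{proposition}\label{formula}
With $K_r=4(-1)^{|I|(r+1)/2}\,r^{-2}(\sin h)^{2-|I|},$ we have
\begin{equation}\label{sum}
\Yh_r(b_I;a_J)=K_r\sum_{a_I,m,m'}A(a,m,m')\prod_{i\in I}\cos\frac{x_iy_i}{h}.
\end{equation}
Moreover, the following hold as $r\to\infty.$
\begin{enumerate}
\item[(1)] Uniformly over all the terms, $h\log|A|=V(x,\xi)+V(x,\xi')+o(1).$
\item[(2)] On a fixed neighborhood of $0\in\mathbb C^8$ there are holomorphic functions $\rho_h(x,\xi,\xi'),$ bounded uniformly in $h$ and real at real points, such that the terms in this neighborhood satisfy
$$A=\exp\Big(\frac{V(x,\xi)+V(x,\xi')}{h}+\rho_h(x,\xi,\xi')\Big).$$
\end{enumerate}
\end{proposition}

\begin{proof}
From $[r-n]=-[n]$ we get $[n]!\,[r-1-n]!=(-1)^n[r-1]!.$ Apply this in (\ref{square}) with $n=m+1$ and with $n=T_s+1.$ The signs cancel because $\sum_sT_s=\sum_ka_k,$ and we obtain
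$$\sixj^2=\frac{\prod_{s,t}[Q_t-T_s]!}{([r-1]!)^2}\bigg(\sum_m\frac1{\prod_s[m-T_s]!\prod_t[Q_t-m]!}\bigg)^2=\frac{4\sin^2h}{r^2}\sum_{m,m'}A(a,m,m').$$
The last step uses $\sum_tQ_t-\sum_sT_s=r-2$ and $|\lambda(r-1)|=r.$ Next,
$$\frac{x_iy_i}{h}=(a_i+1)(b_i+1)h-(a_i+b_i+2)\pi+\frac{r\pi}2,\qquad\text{so}\qquad \mathrm H(a_i,b_i)=\frac{(-1)^{(r+1)/2}}{\sin h}\cos\frac{x_iy_i}h.$$
This proves (\ref{sum}).

Part (1) follows from (\ref{crude}), (\ref{uv}) and the uniform continuity of $\Lambda.$ For (2), note that near the origin all $u_s$ and $v_t$ are close to $\frac\pi4.$ By Lemma \ref{interp} and (\ref{uv}),
$$\lambda(Q_t-T_s)=\kappa_he^{F_h(u_s+v_t)},\qquad\lambda(m-T_s)=\kappa_he^{F_h(u_s+h/4)},\qquad\lambda(Q_t-m)=\kappa_he^{F_h(v_t+h/4)},$$
and similarly for $m'.$ The numerator and the denominator of $A$ have sixteen factors each, so $\kappa_h$ cancels. Now (2) follows from $F_h=-\Lambda/h+O(1).$
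\end{proof}

\section{Asymptotics}

By a \emph{grid} we mean a translate of $2h\mathbb Z^d$ in $\mathbb R^d.$

\subsection{An upper bound for sums over a grid}

\begin{lemma}\label{rect}
Given $\mu,\nu,\delta>0,$ there are $\beta,C>0$ with the following property. Let $0<h\leqslant\beta$ and $\zeta\in\mathbb C^d$ with $\|\zeta\|\leqslant\beta.$ Let $f$ be holomorphic on $\{\|z\|<2\delta\}$ and satisfy
\begin{equation}\label{gauss}
|f(z)|\leqslant\prod_{n=1}^d\exp\frac{-\mu\big(\re(z_n-\zeta_n)\big)^2+\nu\big(\im(z_n-\zeta_n)\big)^2}{h}.
\end{equation}
Then for every grid $L,$
$$\bigg|\sum_{z\in L,\ \|z\|\leqslant\delta}f(z)\bigg|\leqslant\Big(\frac{C}{\sqrt h}\Big)^d.$$
\end{lemma}

\begin{proof}
It suffices to treat $d=1.$ Indeed, by that case, $\sqrt h/C$ times the sum over $z_d$ is a holomorphic function of the other variables that satisfies (\ref{gauss}) with $d-1$ factors, and we conclude by induction.

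Choose $\beta\leqslant\frac\delta4$ with $8\nu\beta\leqslant\pi$ and $16\nu\beta^2\leqslant\frac{\mu\delta^2}8.$ Replacing $f(z)$ by $\overline{f(\bar z)}$ if necessary, we may assume that $\im\zeta\geqslant0.$ Put $t=\im\zeta+h,$ so that $h\leqslant t\leqslant2\beta.$ Let $R$ be the rectangle whose horizontal sides lie on $\im z=\pm t,$ and whose vertical sides lie at distance $h$ beyond the two extreme points of $L\cap[-\delta,\delta].$ For any $z_0\in L,$ the residue theorem gives
$$\sum_{z\in L,\ |z|\leqslant\delta}f(z)=\frac1{2h}\oint_{\partial R}\frac{f(z)\,dz}{e^{\pi\sqrt{-1}(z-z_0)/h}-1}.$$
We estimate the integrand, writing $s=\re(z-\zeta).$
\begin{itemize}
\item On the top side, $|f|\leqslant e^{\nu h}e^{-\mu s^2/h},$ and the denominator has modulus at least $1-e^{-\pi}.$
\item On the bottom side, $|f|\leqslant e^{4\nu t^2/h}e^{-\mu s^2/h}\leqslant e^{\pi t/h}e^{-\mu s^2/h},$ and the denominator has modulus at least $e^{\pi t/h}-1.$
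\item On the vertical sides, $|s|\geqslant\frac\delta2$ and $|\im(z-\zeta)|\leqslant4\beta,$ so $|f|\leqslant e^{-\mu\delta^2/(8h)}.$ The exponential in the denominator is a negative real number, so the denominator has modulus at least $1.$
\end{itemize}
Thus the integrand is at most $2e^{-\mu s^2/h}$ in modulus on the horizontal sides, and is exponentially small on the vertical ones. So the integral is $O(\sqrt h),$ with a constant depending only on $\mu$ and $\delta.$
\end{proof}

\subsection{Estimate of the central terms}

For $\delta>0,$ a grid $L$ and a small $p\in\mathbb C^6,$ let
$$g(p)=h^{d/2}\sum_{z\in L,\ \|z\|\leqslant\delta}\exp\Big(\frac{\Phi(z,p)-\Psi(p)}h+\rho_h(x,\xi,\xi')\Big).$$

\begin{proposition}\label{central}
For every sufficiently small $\delta>0$ there are $\epsilon,c,C>0$ such that
$$\re g(p)\geqslant c\qquad\text{and}\qquad|g(p)|\leqslant C$$
for all large $r,$ all grids $L$ and all $p$ with $\|p\|<\epsilon.$
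\end{proposition}

\begin{proof}
Let $-B$ be the quadratic part of $\Phi(\cdot,0)$ at $0,$ so that $B$ is a real positive definite quadratic form, and let $w=z-\zeta(p).$ By Taylor's formula at the critical point, $\Phi(z,p)-\Psi(p)$ differs from $-B(w)$ by at most an arbitrarily small multiple of $\|w\|^2,$ once $z$ and $p$ are small enough. Also $\re B(w)=B(\re w)-B(\im w).$ Hence there are $\mu,\nu>0$ such that, for small $\delta$ and $p,$ the function $e^{(\Phi(z,p)-\Psi(p))/h}$ satisfies (\ref{gauss}) on $\{\|z\|<2\delta\}$ with $\zeta=\zeta(p).$ Fix such a $\delta.$ Since $\rho_h$ is bounded and $\zeta(0)=0,$ Lemma \ref{rect} gives $\epsilon_0,C>0,$ independent of $L$ and of large $r,$ such that
$$|g(p)|\leqslant C\qquad\text{for }\|p\|<\epsilon_0.$$

At $p=0$ all the terms of $g$ are positive. The number of points of $L$ with $\|z\|\leqslant\sqrt h$ is at least a constant times $h^{-d/2},$ and at these points the exponent is bounded. So $g(0)\geqslant2c$ for some $c>0$ independent of $L$ and of large $r.$

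Finally, $g$ is holomorphic in $p.$ The Schwarz lemma, applied on complex lines through the origin, gives $|g(p)-g(0)|\leqslant2C\|p\|/\epsilon_0.$ So we can take $\epsilon=\frac{c\,\epsilon_0}{2C}.$
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\delta$ as in Proposition \ref{central}, so small that all $u_s$ and $v_t$ are positive when $\|(x,\xi)\|\leqslant\delta.$ By Proposition \ref{max} and compactness, there is a $\gamma>0$ such that $V\leqslant v_8-2\gamma$ at the points of $\Sigma$ with $\|(x,\xi)\|\geqslant\delta.$ Choose $\epsilon\leqslant\delta$ so that Propositions \ref{crit} and \ref{central} apply for $\|p\|<\epsilon,$ and so that $\Psi(p)>2v_8-\gamma$ for all real $p$ in this range.

Let $p_r=(y_I,x_J)$ be the coordinates of $(b_I^{(r)},a_J^{(r)}).$ The absolute values of its entries tend to $\theta_1,\dots,\theta_6.$ Hence $\|p_r\|<\epsilon$ for large $r,$ and by Proposition \ref{crit},
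\begin{equation}\label{limit}
\lim_{r\to\infty}\Psi(p_r)=2\Vol(\Delta(\theta)).
\end{equation}
We split the sum in (\ref{sum}) according to the size of $z=(x_I,\xi,\xi').$

Consider first the terms with $\|z\|\leqslant\delta,$ and sort them by the parities of $(a_I,m,m').$ The parity classes that occur are those for which all $T_s$ are integers. There are at most $2^d$ of them, and at least one because (\ref{def}) is not empty. Each class is a grid in the coordinates $z.$ By (\ref{uv}) and the choice of $\delta,$ every point of this grid with $\|z\|\leqslant\delta$ gives a term of the sum. Write the product of the cosines as the average of $\exp\big(\sqrt{-1}\sum_i\pm x_iy_i/h\big)$ over all choices of the signs. By Proposition \ref{formula} (2) and the evenness of $\Psi,$ each class then contributes $h^{-d/2}e^{\Psi(p_r)/h}$ times the average of the numbers $g\big((\pm y_i)_{i\in I},x_J\big).$ The contribution is real. So by Proposition \ref{central}, the terms with $\|z\|\leqslant\delta$ add up to $h^{-d/2}e^{\Psi(p_r)/h}$ times a number in $[c,2^dC].$

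There are at most $r^d$ other terms, and each of them has $V(x,\xi)+V(x,\xi')\leqslant2v_8-2\gamma<\Psi(p_r)-\gamma.$ By Proposition \ref{formula} (1), their sum is $o\big(e^{\Psi(p_r)/h}\big).$

Altogether, for large $r,$
$$\Yh_r\big(b_I^{(r)};a_J^{(r)}\big)=(-1)^{\frac{|I|(r+1)}2}\,C_r\,r^{\frac{3|I|}2-3}\,e^{\frac r{2\pi}\Psi(p_r)},$$
where $C_r$ stays between two positive constants. Together with (\ref{limit}), this proves the theorem.
\end{proof}

\end{document}
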